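\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}\newcommand{\HH}{\mathbf H}\newcommand{\M}{\mathbf M}
\newcommand{\PP}{\mathbf P}\newcommand{\V}{\mathbf V}\newcommand{\De}{\boldsymbol\Delta}
\newcommand{\I}{\mathbb I}\newcommand{\F}{\mathcal F}\newcommand{\eps}{\varepsilon}

\title[The smallest singular value of sparse matrices]{The Smallest Singular Value of Sparse Rectangular Random Matrices: Exact Limit and Sharp Thresholds}
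\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest singular value $s_n$ of an $N\times n$ matrix with i.i.d.\ entries, each retained with probability $p$, when $n/N\to y\in(0,1)$. For centered entries of unit variance we find the limit of $s_n/\sqrt{Np}$ at every level of sparsity, without any higher moment. For arbitrary entries and arbitrary non-random shifts we prove a lower bound down to the sharp threshold $(N-n)p\sim\log N$. As a consequence we obtain the exact order of $s_n$ for L\'evy matrices, as conjectured by Han.
\end{abstract}
\maketitle

\section{Introduction}

The lower edge of the spectrum of a dense $N\times n$ random matrix with $n/N\to y\in(0,1)$ is well understood. Bai and Yin \cite{BY} proved that $s_n/\sqrt N\to1-\sqrt y$ for centered entries with unit variance and finite fourth moment. K.~Tikhomirov removed the fourth moment \cite{T15}, and obtained a lower bound of order $\sqrt N$ without any moments \cite{T16}.

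For matrices with sparsity probability $p$, G\"otze and A.~Tikhomirov \cite[Theorem 1.2]{GT} showed that
\begin{equation}\label{GT}
\Pr\{s_n\le\tau\sqrt{Np}\}\le CN^{-Q}+\Pr\{s_1>K\sqrt{Np}\},
\end{equation}
provided that the fourth moment is bounded and $Np\ge B\log^2N$. Tropp \cite{Tr} reached $Np\ge C\log N$ for sufficiently tall matrices with four moments. For bounded entries, the Bai--Yin limit follows from Brailovskaya and van Handel \cite{BvH} if $Np\gg\log^4N$, and from Dumitriu and Zhu \cite{DZ} down to $Np\gg\log N$.

When $Np\sim b\log N$, outliers may appear, as they do for symmetric matrices \cite{ADK,TY}. Dumitriu, Wang, Wang and Zhu \cite{DWWZ} located the lower outliers for bounded entries under the condition (in our notation)
\begin{equation}\label{DWWZ}
by>\max\{1,\,1/h(y^{-1/2}-1)\},\qquad h(u)=(1+u)\log(1+u)-u.
\end{equation}
They left open whether other outliers exist for smaller $b$. For random signs and $y$ close to $1$, condition \eqref{DWWZ} excludes the whole range in which lower outliers occur. For dense matrices with tail index $\alpha<2$, Han \cite{Han} determined $s_n$ up to a power of $\log N$ and conjectured that the upper bound of Bao, Lee and Xu \cite{BLX} is the true order.

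We find the limit of $s_n/\sqrt{Np}$ for all $p$ under a second moment condition, and then treat entries without moments.

Let $X_{jk}$, $1\le j\le N$, $1\le k\le n$, be i.i.d.\ real random variables whose law may depend on $N$. Let $\xi_{jk}$ be independent Bernoulli variables with mean $p=p_N\in(0,1]$, independent of the $X_{jk}$. Put
\[
\X=(\xi_{jk}X_{jk})_{1\le j\le N,\,1\le k\le n},
\]
and write $\X_{\cdot k}$ for the columns and $s_n=s_n(\X)$ for the smallest singular value. Throughout, $n/N\to y\in(0,1)$. Define
\[
\Lambda(a)=\begin{cases}a\Big(1-\dfrac y{1-a}\Big),&0\le a\le1-\sqrt y,\\[6pt](1-\sqrt y)^2,&a\ge1-\sqrt y.\end{cases}
\]
Up to normalization, this is the outlier map of \cite{DWWZ}.

\begin{thm}\label{limit}
Let $\E X_{11}=0$ and $\E X_{11}^2=1$. If the law of $X_{11}$ depends on $N$, assume that $X_{11}^2$ is uniformly integrable. Then, for every sequence $p_N$,
\begin{equation}\label{lim1}
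\frac{s_n^2}{Np}-\Lambda\Big(\min_k\frac{\|\X_{\cdot k}\|^2}{Np}\Big)\to0\quad\text{in probability}.
\end{equation}
If $X_{11}$ converges in law to $X$ and $Np/\log N\to b\in[0,\infty]$, then, in probability,
\begin{equation}\label{lim2}
\frac{s_n^2}{Np}\to\Lambda(a_b),\qquad a_b=\sup_{u>0}\frac{(1-\E e^{-uX^2}-1/b)_+}{u}.
\end{equation}
If $Np/\log N\to\infty$, then for all $\eps,Q>0$ and all large $N$,
\begin{equation}\label{lim3}
\Pr\{s_n\le(1-\sqrt y-\eps)\sqrt{Np}\}\le N^{-Q}.
\end{equation}
\end{thm}

Here $a_0=0$ and $a_\infty=1$. The limit in \eqref{lim2} is positive if and only if $b\Pr\{X\ne0\}>1$. For random signs and $b>1$, the number $a_b$ is the root in $(0,1)$ of $1-a+a\log a=1/b$.

In the next two theorems the law of $X_{11}$ is arbitrary. Let $\mathfrak m$ be a median of $\xi_{11}X_{11}$, with $\mathfrak m=0$ if $p\le\frac12$, and put
\[
Z=\xi_{11}X_{11}-\mathfrak m,\qquad\psi(t)=\E\min\{Z^2/t^2,1\}.
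\]
The level $t>0$ may depend on $N$.

\begin{thm}\label{general}
There are $c,C>0$, depending only on $y$, such that for all large $N$ the following holds. If $N\psi(t)\ge C\log N$, then for every non-random $N\times n$ matrix $\B$,
\[
\Pr\{s_n(\X+\B)\le ct\sqrt{N\psi(t)}\}\le e^{-cN\psi(t)}.
\]
\end{thm}

The theorem of \cite{T16} is the case where $\psi(t)$ is bounded away from zero. Without moments there is again a sharp threshold, larger than that of Theorem \ref{limit} by the factor $1/(1-y)$.

\begin{thm}\label{sharp}
Let $\eps\in(0,1)$. There is $c=c(y,\eps)>0$ such that, if $N$ is large and $(N-n)\Pr\{|Z|\ge t\}\ge(1+\eps)\log N$, then for every non-random $\B$,
\[
\Pr\{s_n(\X+\B)\le ct\sqrt{\log N}\}\le N^{-\eps/4}.
\]
Conversely, if $(N-n)p=(1-\eps)\log N$, there are symmetric laws, depending on $N$, with $|X_{11}|\ge1$ and $s_n(\X)\to0$ in probability.
\end{thm}

The first corollary improves the sparsity range and the probability in \eqref{GT}, and removes the term with $s_1$.

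\begin{cor}
Let $\E X_{11}=0$, $\E X_{11}^2=1$ and $\E X_{11}^4\le\mu_4$. There are $c,C>0$, depending only on $y$ and $\mu_4$, such that for large $N$ and $Np\ge C\log N$,
\[
\Pr\{s_n\le c\sqrt{Np}\}\le e^{-cNp}.
\]
\end{cor}
\begin{proof}
For $W\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\E\min\{W,1\}\ge\E\frac W{1+W}\ge\frac{(\E W)^2}{\E W+\E W^2}.
\end{equation}
We have $\E Z^2\ge p$. Also $\E Z^4\le C\mu_4p$, since $|\mathfrak m|\le\sqrt2$ and $\mathfrak m=0$ for $p\le\frac12$. Hence $\psi(1)\ge cp/\mu_4$, and Theorem \ref{general} applies.
\end{proof}

For $p=1$ the second corollary is the conjecture of \cite{Han}. No symmetry is needed.

\begin{cor}
Let $X_{11}$ have a fixed law with $\Pr\{|X_{11}|>t\}\asymp t^{-\alpha}$ as $t\to\infty$, where $0<\alpha<2$. For every $Q$ there are $c,C>0$ such that, for large $N$ and $Np\ge C\log N$, with probability at least $1-N^{-Q}$,
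\[
c\le\frac{s_n}{(Np)^{1/\alpha}(\log N)^{1/2-1/\alpha}}\le C.
\]
\end{cor}
\begin{proof}
Put $\psi_0(t)=p\E\min\{X_{11}^2/t^2,1\}$. For $t\ge t_0$, both $\psi(t)$ and $\psi_0(t)$ are of order $pt^{-\alpha}$. Take $t=(ANp/\log N)^{1/\alpha}$. With a small constant $A$, Theorem \ref{general} gives the lower bound.

The upper bound comes from a short column, as in \cite{Han}. With a large constant $A$ we have $N\psi_0(t)\le\frac14\log n$, so
\[
\E e^{-\|\X_{\cdot k}\|^2/t^2}\ge(1-\psi_0(t))^N\ge n^{-1/2}.
\]
Thus each of the $n$ independent columns has norm at most $t\sqrt{\log n}$ with probability at least $n^{-1/2}-n^{-1}$.
\end{proof}

We do not determine the best constants in Theorem \ref{general}, nor the order of $s_n$ exactly at the thresholds.

\section{Proof of Theorem \ref{limit}}

We add the rows one at a time and move a barrier below the spectrum. This method is due to Batson, Spielman and Srivastava \cite{BSS}, and was adapted to random matrices by Srivastava and Vershynin \cite{SV} and by Chafa\"\i\ and K.~Tikhomirov \cite{CT}. We modify it in two ways. The barrier is a random diagonal matrix which follows the column norms, like the degree term of the Ihara--Bass formula used in \cite{DZ,DWWZ}. Moreover, we control individual quadratic forms of the resolvent in place of its trace.

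We write $\preceq$ for the positive semidefinite order, and identify a scalar with the corresponding multiple of the identity matrix.

\subsection{A matrix barrier}

\begin{lem}\label{step}
Let $\G\succ0$, $\De\succeq0$, $r\in\mathbb R^n$, $0<\eps<1$ and $\|\G^{1/2}\De\G^{1/2}\|\le\eps^2$. Then $\G^{-1}+rr^*-\De\succ0$ and
\[
(\G^{-1}+rr^*-\De)^{-1}\preceq\G-(1-\eps)\frac{\G rr^*\G}{1+r^*\G r}+\frac{\G\De\G}{1-\eps}.
\]
\end{lem}
\begin{proof}
The matrix is the convex combination, with weights $1-\eps$ and $\eps$, of the positive definite matrices $\G^{-1}+rr^*/(1-\eps)$ and $\G^{-1}-\De/\eps$. The inverse of the first equals $\G-\G rr^*\G/(1-\eps+r^*\G r)$. The inverse of the second is at most $\G+\G\De\G/(\eps(1-\eps))$, because $(1-x)^{-1}\le1+x/(1-\eps)$ on $[0,\eps]$. Now use the operator convexity of inversion.
\end{proof}

Let $(\F_j)_{0\le j\le T}$ be a filtration, with conditional expectations $\E_j$ and conditional probabilities $\Pr_j$. Let $L>0$, and let $\G_0$ be $\F_0$-measurable with $0\prec\G_0\preceq L$. Given adapted vectors $r_j$ and symmetric matrices $\De_j$, define
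\begin{equation}\label{scheme}
\begin{gathered}
\HH_j=(\G_{j-1}^{-1}+r_jr_j^*-\De_j)^{-1},\qquad\G_j=\min\{\HH_j,L\},\\
\M_j=\G_0+\sum_{i\le j}(\HH_i-\G_{i-1}).
\end{gathered}
\end{equation}
The minimum is applied to the eigenvalues. We shall always choose $\De_j$ so that $\HH_j\succ0$.

\begin{lem}\label{barrier}
We have $\G_j\preceq\M_j$ and
\begin{equation}\label{main}
\sum_{j\le T}r_jr_j^*\succeq\sum_{j\le T}\De_j-\G_0^{-1}-L^{-2}\M_T.
\end{equation}
Suppose that, for some $\tau>0$ and all $j$,
\begin{equation}\label{exp}
\E_{j-1}\exp\{\tau v^*(\HH_j-\G_{j-1})v\}\le1\quad\text{whenever }v^*\G_{j-1}v\le2.
\end{equation}
Then, for $0<\eps\le1$ and every $\F_0$-measurable $v$ with $v^*\G_0v\le1$,
\begin{equation}\label{max}
\Pr\{\max_jv^*\M_jv>1+\eps\mid\F_0\}\le e^{-\eps\tau}.
\end{equation}
\end{lem}
\begin{proof}
First, $\M_j-\G_j=\sum_{i\le j}(\HH_i-\G_i)\succeq0$. Since $L^{-1}-x^{-1}\le L^{-2}(x-L)$ for $x\ge L$,
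\[
\G_j^{-1}\preceq\G_{j-1}^{-1}+r_jr_j^*-\De_j+L^{-2}(\HH_j-\G_j).
\]
Summing over $j$ and using $\G_T\succ0$ gives \eqref{main}. Stop the process $\exp\{\tau v^*\M_jv\}$ when $v^*\M_jv$ first exceeds $1+\eps$. By \eqref{exp} the stopped process is a supermartingale, and \eqref{max} follows from Markov's inequality.
\end{proof}

Note that \eqref{exp} holds trivially at a step where $\De_j\preceq0$.

\subsection{The lower bound}

Put $d=Np$ and $\Y=\X/\sqrt d$, with rows $r_j=(r_{jk})_k$. Passing to subsequences, we assume in the rest of this section that $X_{11}\to X$ in law and $d/\log N\to b$. Uniform integrability gives $\E X^2=1$. Put $\varphi(u)=1-\E e^{-uX^2}$.

If $b<1$, then $a_b=0$, and $\X$ has a zero column with probability tending to one. The theorem holds in this case, so we assume $b\ge1$. For the lower bound we may also assume $a_b>0$. Fix
\[
0<z<\min\{a_b,1-\sqrt y\},\qquad\kappa=1-y-z,\qquad0<\eps<\kappa.
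\]
Constants may depend on all fixed parameters, and $N$ is large.

Let $K>1$, and let $\omega_{jk}$ be further independent Bernoulli variables with $\Pr\{\omega_{jk}=0\}=1/K$. Define
\[
\beta_{jk}=r_{jk}^2\,\omega_{jk}\,\I\{X_{jk}^2\le K\},\qquad S_k=\sum_{j\le N}\beta_{jk},\qquad\mathcal S=\{k:S_k<1-\eps\}.
\]
Thus $\beta_{jk}\le K/d$. For fixed $u>0$, the exponential Markov inequality gives
\[
\Pr\{S_k\le a\}\le\exp\{-d(\varphi(u)-ua-2/K-o(1))\}.
\]
Since $z<a_b$ and $\varphi'(0)=1$, we can fix $K$ so large that
\begin{equation}\label{chern}
\Pr\{S_k\le z\}\le N^{-1-c},\qquad\Pr\{S_k\le1-\eps/2\}\le e^{-cd}.
\end{equation}

The columns in $\mathcal S$ need a different initial barrier, so for finite $b$ we reveal them in advance. In both cases below, $\F_j$ is generated by $\F_0$ and the variables $(\xi_{ik},r_{ik},\beta_{ik})$ with $i\le j$.

If $b=\infty$, let $\F_0$ be trivial, $\Omega_0$ the whole space, $T=N$, and $\kappa_k=\kappa$ for all $k$.

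If $b<\infty$, let $\F_0$ be generated by the $n$ multisets $\{(\xi_{jk},\beta_{jk}):j\le N\}$. Put $\kappa_k=\eps$ for $k\in\mathcal S$ and $\kappa_k=\kappa$ otherwise. The event $\Omega_0=\{\max_k\sum_j\xi_{jk}\le8d\}$ belongs to $\F_0$ and has probability at least $1-ne^{-8d}$. Put $T=\lceil(1-\gamma)N\rceil$, with $\gamma>0$ so small that
\begin{equation}\label{tail}
\Pr\Big\{\sum_{j>T}\beta_{jk}>\eps\Big\}\le(e\gamma K/\eps)^{\eps d/K}\le N^{-2}.
\end{equation}

In both cases the pairs $(r_{jk},\beta_{jk})$, $k\le n$, are independent given $\F_{j-1}$, because we condition on each column separately. Moreover, on $\Omega_0$ and for $j\le T$,
\begin{equation}\label{mom}
\E_{j-1}r_{jk}^2\le\frac CN,\qquad|\E_{j-1}r_{jk}|\le\frac{\log N}N.
\end{equation}
For $b=\infty$ this is immediate. For $b<\infty$, the pair $(\xi_{jk},\beta_{jk})$ is uniformly distributed over the $N-j+1\ge\gamma N$ unused elements of its multiset, so $\E_{j-1}\xi_{jk}\le8d/(\gamma N)$. Given this pair, the second moment of $r_{jk}$ is at most $K\xi_{jk}/d$; when $\beta_{jk}=0$ this follows from $\Pr\{\beta_{jk}=0\mid\xi_{jk}=1\}\ge1/K$. These two bounds imply \eqref{mom}.

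By uniform integrability and $d\to\infty$, we have $\|r_j\|^2\to y$ and $\max_k|r_{jk}|\to0$ in probability. By \eqref{chern},
\[
\E\sum_{k\in\mathcal S}r_{jk}^2\le\frac nN\Pr\{S_1-\beta_{j1}<1-\eps\}\to0.
\]
Hence there is a sequence $\rho=\rho_N\to0$, with $\rho\ge\max\{d^{-1/4},1/\log N\}$, such that each event
\[
\mathcal B_j=\{\max_k|r_{jk}|>\rho\}\cup\Big\{\sum_kr_{jk}^2/\kappa_k>y/\kappa+\eps\Big\}
\]
has probability at most $\rho^2$.

We run \eqref{scheme} with $L=N^{2/3}$ and $\G_0=\diag(1/\kappa_k)$. Call step $j$ \emph{regular} if $\Omega_0$ holds, $\Pr_{j-1}(\mathcal B_j)\le\rho$, and $(\G_{j-1})_{kk}\le(1+\eps)/\kappa_k$ for all $k$. Regularity is determined by $\F_{j-1}$. Within step $j$ we write $r=r_j$, denote its coordinates by $x_k=r_{jk}$, and put
\[
\G=(\G_{j-1}^{-1}+\eps/N)^{-1},\qquad\D=\diag(x_k^2),\qquad\mu=\E_{j-1}r.
\]
Let $\A$ be the off-diagonal part of $\G$, and $W(r)=(r^*\A r)^2+\sum_{k,l}A_{kl}^2x_k^2x_l^2$. Let $\mathcal A_j$ be the event that the step is regular and
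\begin{equation}\label{acc}
\max_k|x_k|\le\rho,\qquad\sum_kx_k^2/\kappa_k\le y/\kappa+2\eps,\qquad W(r)\le\rho^2.
\end{equation}
On $\mathcal A_j$ we have $r^*\G r\le\ell_*:=(1+\eps)(y/\kappa+2\eps)+\eps$ and
\begin{equation}\label{small}
\|\G^{1/2}\D\G^{1/2}\|=\|\D^{1/2}\G\D^{1/2}\|\le2\rho^2/\eps+\rho\le2\rho.
\end{equation}
We set
\[
\De_j=\theta\D\,\I(\mathcal A_j)-\frac\eps N,\qquad\theta=\frac{(1-\eps)^2}{1+\ell_*}.
\]
Then $\HH_j\succ0$ by Lemma \ref{step}.

\begin{lem}\label{reject}
At a regular step, $\Pr_{j-1}(\mathcal A_j^c)\le2\rho$ and $\E_{j-1}\beta_{jk}\I(\mathcal A_j^c)\le C\rho/N$ for every $k$.
\end{lem}
\begin{proof}
Let $\varsigma_k\le C/N$ be the conditional variance of $x_k$. For any symmetric $\F_{j-1}$-measurable $\A$ with zero diagonal,
\begin{equation}\label{var}
\E_{j-1}(r^*\A r)^2=(\mu^*\A\mu)^2+4\sum_k\varsigma_k(\A\mu)_k^2+2\sum_{k,l}A_{kl}^2\varsigma_k\varsigma_l.
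\end{equation}
In our case $\|\A\|\le L$, $\|\A e_k\|^2\le LG_{kk}\le CL$ and $\|\mu\|^2\le N^{-1}\log^2N$. Hence $\E_{j-1}W(r)\le CN^{-1/3}$. Together with $\Pr_{j-1}(\mathcal B_j)\le\rho$, this gives the first claim.

Now freeze $(x_k,\beta_{jk})$ at a value with $\beta_{jk}>0$, so that $x_k^2\le K/d\le\min\{\rho^2,\eps^2\}$. Put $r'=r-x_ke_k$. If one of the first two conditions in \eqref{acc} fails, then $r'$ satisfies one of the inequalities defining $\mathcal B_j$. That event is contained in $\mathcal B_j$ and does not involve the $k$-th coordinate, so its conditional probability is at most $\rho$. Furthermore,
\[
W(r)\le2W(r')+8(\A r')_k^2+2\sum_lA_{kl}^2x_l^2,
\]
and the right side has conditional mean at most $CN^{-1/3}\log^2N$. So $\mathcal A_j^c$ still has conditional probability at most $2\rho$. The second claim now follows from \eqref{mom}.
\end{proof}

\begin{lem}\label{super}
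Condition \eqref{exp} holds with $\tau=\rho^{-1/2}\log N$.
\end{lem}
\begin{proof}
Only regular steps need attention. Let $v^*\G_{j-1}v\le2$, and put
\[
w=\G v,\qquad s=\|w\|^2/N,\qquad m=(w^*\mu)^2.
\]
Since $\|w\|^2\le2L$, we have $s+m\le N^{-1/4}$. Also $\G_{j-1}-\G\succeq\eps\G^2/N$. Apply Lemma \ref{step} on $\mathcal A_j$, and the bound $\HH_j\preceq\G$ on its complement. With $\theta'=\theta/(1-\eps)\in(0,1)$, this gives
\begin{equation}\label{incr}
v^*(\HH_j-\G_{j-1})v\le-\eps s+\zeta,\qquad\zeta=-\theta'\chi\,\I(\mathcal A_j),
\end{equation}
where
\[
\chi=(w^*r)^2-w^*\D w=\sum_{k\ne l}w_kw_lx_kx_l.
\]
The diagonal terms have cancelled, which is why two moments suffice.

By \eqref{mom}, and by \eqref{var} for the off-diagonal part of $ww^*$,
\[
\E_{j-1}\chi=m-o(s),\qquad\E_{j-1}\chi^2\le C(s+m)^2.
\]
Here and below the error terms are uniform in $j$, $v$ and the conditioning. Lemma \ref{reject} and the Cauchy--Schwarz inequality yield $\E_{j-1}\zeta\le-\theta'm+o(s+m)$. By \eqref{small}, $\zeta\le w^*\D w\,\I(\mathcal A_j)\le4\rho$, and $\tau e^{4\rho\tau}=N^{o(1)}$. Using $e^x\le1+x+x^2e^{x_+}$, we obtain
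\begin{align*}
\E_{j-1}e^{\tau\zeta}&\le1+\tau\E_{j-1}\zeta+C\tau^2e^{4\rho\tau}(s+m)^2\\
&\le1+\tau\big(-\theta'm+o(s+m)\big)\le e^{\tau\eps s}.
\end{align*}
Together with \eqref{incr}, this is \eqref{exp}.
\end{proof}

\begin{prop}\label{lower}
For every $\eps_0>0$, $\Pr\{s_n^2/d\le\Lambda(a_b)-\eps_0\}\to0$. If $b=\infty$, this probability is $O(N^{-Q})$ for every $Q$.
\end{prop}
\begin{proof}
By \eqref{max} with $v=\sqrt{\kappa_k}\,e_k$, outside an event of probability $ne^{-\eps\tau}$ we have $(\M_j)_{kk}\le(1+\eps)/\kappa_k$ for all $j,k$. Then the third condition of regularity holds at all steps, and $L^{-2}\tr\M_T=o(1)$.

The number of $j\le T$ with $\Pr_{j-1}(\mathcal B_j)>\rho$ has mean at most $\rho N$. It is therefore at most $\sqrt\rho N$ with probability at least $1-\sqrt\rho$, and it is zero if $b=\infty$. Put $\lambda_{jk}=\beta_{jk}\I(\mathcal A_j^c)$. On these events and $\Omega_0$, Lemma \ref{reject} and \eqref{mom} give $\sum_{j\le T}\E_{j-1}\lambda_{jk}\le C\sqrt\rho$.

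Since $0\le\lambda_{jk}\le K/d$, for every $u>0$ the process
\[
\exp\Big\{\frac dK\sum_{i\le j}\big(u\lambda_{ik}-e^u\E_{i-1}\lambda_{ik}\big)\Big\}
\]
is a supermartingale. Taking $u$ to be a large constant, we get $\sum_{j\le T}\lambda_{jk}\le\eps$ for all $k$, outside a further event of probability $N^{-Q}$.

As $r_{jk}^2\ge\beta_{jk}$, inequalities \eqref{main} and \eqref{tail} now show that, with probability tending to one,
\[
\Y^*\Y\succeq\diag\big(\theta(S_k-2\eps)-\kappa_k\big)-\eps-o(1).
\]
For $k\notin\mathcal S$ the diagonal entry is at least $\theta(1-3\eps)-\kappa$. If $b<\infty$, then by \eqref{chern} we may assume that all $S_k$ exceed $z$, and for $k\in\mathcal S$ the entry is at least $\theta(z-2\eps)-\eps$. If $b=\infty$, then $\mathcal S$ is empty outside an event of probability $ne^{-cd}$, and all the exceptional events above have probability $O(N^{-Q})$.

As $\eps\to0$, we have $\theta\to\kappa/(\kappa+y)=1-y/(1-z)$, and both lower bounds tend to $\Lambda(z)$. It remains to let $z$ increase to $\min\{a_b,1-\sqrt y\}$.
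\end{proof}

\subsection{The upper bound}

\begin{lem}\label{cramer}
Let $1\le b<\infty$ and $a>a_b$. Then $\Pr\{\|\Y_{\cdot1}\|^2\le a\}\ge N^{-1+2c}$ for some $c>0$ and all large $N$.
\end{lem}
\begin{proof}
We have $a_b<1$, and $\varphi'$ decreases continuously from $1$ to $0$. Choose $u>0$ with $a'=\varphi'(u)\in(a_b,a)$. By the definition of $a_b$, $\varphi(u)-ua'<1/b$. Tilt the law of the column by $\exp\{-ud\|\Y_{\cdot1}\|^2\}$. Since $p\to0$, the normalizing constant is $\exp\{-d(\varphi(u)+o(1))\}$. Under the tilted law, $\|\Y_{\cdot1}\|^2$ has mean $a'+o(1)$ and variance $O(1/d)$. Hence the probability in question is at least $\exp\{-d(\varphi(u)-ua'+o(1))\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Proposition \ref{lower} gives \eqref{lim3} and the lower bound in \eqref{lim2}. The entries of $\Y$ are centered, have variance $1/N$ and satisfy Lindeberg's condition. By \cite[Theorem 3.10]{BS}, the spectral distribution of $\Y^*\Y$ converges to the Marchenko--Pastur law $\mu_y$, whose lower edge is $(1-\sqrt y)^2$. This proves \eqref{lim2} when $a_b\ge1-\sqrt y$.

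Otherwise $b<\infty$. Choose $a_b<a<z<1-\sqrt y$, put $\lambda=\Lambda(z)$, and take $\eps>0$ with $\lambda+\eps<(1-\sqrt y)^2$. We show that $s_n^2/d\le\lambda+\eps$ with probability tending to one.

With $c$ from Lemma \ref{cramer}, let $\V$ be $\Y$ without its last $\lceil N^{1-c}\rceil$ columns. We may assume $\V^*\V\succeq\lambda+\eps$, since otherwise the claim holds. Then the matrix
\[
\PP=1-\V(\V^*\V-\lambda)^{-1}\V^*
\]
has norm at most $\max\{1,\lambda/\eps\}$. The integral $g=\int(x-\lambda)^{-1}d\mu_y(x)$ is the smaller root of $y\lambda g^2-(1-y-\lambda)g+1=0$, that is, $g=1/(1-y-z)$. The Marchenko--Pastur theorem for $\V$ therefore allows us to assume that
\[
N^{-1}\tr\PP=1-y-y\lambda g+o(1)=\lambda/z+o(1).
\]

Fix such a $\V$, and let $x$ be one of the removed columns, conditioned on $\|x\|^2\le a$. Its coordinates are exchangeable. Its support has mean size $O(\log N)$, because the conditioning event has probability at least $1/N$. Hence $|\E x_1x_2|=O(N^{-2}\log N)$, and
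\[
\E x^*\PP x\le a\lambda/z+o(1).
\]
Since $a<z$ and $x^*\PP x$ is bounded, $x^*\PP x<\lambda$ with conditional probability bounded away from zero. By Lemma \ref{cramer} and independence, with probability tending to one some removed column satisfies $x^*\PP x<\lambda$. But $x^*\PP x-\lambda$ is the Schur complement of $\V^*\V-\lambda$ in $(\V,x)^*(\V,x)-\lambda$. Thus $s_n^2/d<\lambda$. Letting $z\downarrow a_b$ and $\eps\downarrow0$ proves \eqref{lim2}.

Finally, $\min_k\|\Y_{\cdot k}\|^2\to a_b$ in probability. The lower bound is the first inequality in \eqref{chern}, whose proof applies to every $z<a_b$. The upper bound follows from Lemma \ref{cramer}, or from the law of large numbers if $b=\infty$. Since $\Lambda$ is continuous, \eqref{lim1} follows.
\end{proof}

\section{Smallest singular values without moment conditions}

We now prove Theorems \ref{general} and \ref{sharp}. Absorbing $\mathfrak m$ into $\B$, we consider $\Z+\B$, where the entries of $\Z$ are independent copies of $Z$ and have median zero. We first reduce the problem to very tall matrices, and then apply Lemma \ref{barrier}. We write $\psi=\psi(t)$.

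\subsection{Reduction to tall matrices}

As in Rudelson and Vershynin \cite{RV}, we project a block of columns away from the span of the others. To recover independent entries, we use the restricted invertibility theorem of Spielman and Srivastava \cite[Theorem 2]{SS} in the following special case.

\begin{prop}\label{ri}
Let $\PP$ be an orthogonal projection of rank $l$ in $\mathbb R^N$, and $0<\eta<1$. There is a set $J$ of $\lfloor(1-\eta)^2l\rfloor$ coordinates such that $\|\PP x\|^2\ge\eta^2(l/N)\|x\|^2$ for all $x\in\mathbb R^J$.
\end{prop}

\begin{lem}\label{reduce}
Let $\eta,\delta\in(0,1)$, $N'=\lfloor(1-\eta)^2(N-n)\rfloor$, $n'=\lfloor\delta N'\rfloor$ and $\nu=\lceil n/n'\rceil$. Let $\Z'$ be an $N'\times n'$ matrix of independent copies of $Z$. Then, for all $s>0$,
\[
\Pr\Big\{s_n(\Z+\B)<\eta s\sqrt{\frac{N-n}{\nu N}}\Big\}\le\nu\sup_{\B'}\Pr\{s_{n'}(\Z'+\B')<s\}.
\]
\end{lem}
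\begin{proof}
Put $\A=\Z+\B$ and split its columns into $\nu$ blocks of size at most $n'$. For a block $S$, let $\PP$ be the projection onto the orthogonal complement of the other columns. Then $\|\A v\|\ge\|\PP\A_Sv_S\|$, and every unit vector $v$ has $\|v_S\|^2\ge1/\nu$ for some $S$.

Condition on the columns outside $S$. By Proposition \ref{ri}, there is a set $J$ with $|J|=N'$ such that the restriction of $\PP$ to $\mathbb R^J$ has a left inverse $\V$ with $\|\V\|^{-2}\ge\eta^2(N-n)/N$. We have $\V\PP\A_S=\Z_{J\times S}+\B'$, where $\B'$ depends only on $\B$, $\PP$ and $\Z_{J^c\times S}$. Condition on the last matrix as well, and take a union bound over $S$. If $|S|<n'$, note that adding columns can only decrease the smallest singular value.
\end{proof}

For fixed $\eta$ and $\delta$, the number $\nu$ is bounded and $N'$ is of order $N$.

\subsection{Tall matrices}

In this subsection $0<\eta\le1/48$, and $\Z+\B$ has $N$ rows $r_i$ and $n=\lfloor\delta N\rfloor$ columns, where $\delta$ is sufficiently small in terms of $\eta$. Let $\mathcal I$ contain each row index independently with probability $\eta$. Let $\F_0$ be generated by $\mathcal I$ and the rows in $\mathcal I$, and put
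\[
\G_J=\Big(1+\sum_{i\in J}r_ir_i^*\Big)^{-1},\qquad\G_0=\G_{\mathcal I}.
\]
The next lemma replaces all moment assumptions. Its proof is a sample compression argument in the sense of Littlestone and Warmuth \cite{LW}.

\begin{lem}\label{init}
With probability at least $1-e^{-c(\eta)N}$, at least $(1-3\eta)N$ indices $j\notin\mathcal I$ satisfy $\Pr\{r_j^*\G_0r_j>1\mid\F_0\}\le\eta$.
\end{lem}
\begin{proof}
We may assume $2n\le|\mathcal I|\le2\eta N$. Choose $J\subset\mathcal I$ of size $2n$ maximizing $\det\G_J^{-1}$. For $i\in\mathcal I\setminus J$, put $\A=\G_J^{-1}+r_ir_i^*$. Since $\det(\A-r_lr_l^*)=(1-r_l^*\A^{-1}r_l)\det\A$, the index $i$ minimizes $r_l^*\A^{-1}r_l$ over $l\in J\cup\{i\}$. These $2n+1$ numbers have sum at most $n$. Hence $r_i^*\A^{-1}r_i\le\frac12$, which means that
\begin{equation}\label{cover}
r_i^*\G_Jr_i\le1\quad\text{for all }i\in\mathcal I\setminus J.
\end{equation}

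Now fix any $J$ of size $2n$ and condition on its rows. For $i\notin J$, let $q_i(J)$ be the conditional probability that $r_i^*\G_Jr_i>1$. Then \eqref{cover} has conditional probability $\prod_{i\notin J}(1-\eta q_i(J))$. By a union bound, the maximizing set satisfies $\sum_iq_i(J)\le\eta^2N$ outside an event of probability $\binom N{2n}e^{-\eta^3N}\le e^{-\eta^3N/2}$. In that case at most $\eta N$ indices have $q_i(J)>\eta$. The claim follows because $\G_0\preceq\G_J$.
\end{proof}

Renumber the rows outside $\mathcal I$ as $r_1,\dots,r_T$, and let $\F_j$ be generated by $\F_0$ and $r_1,\dots,r_j$. We run \eqref{scheme} with some $L\ge1$. From now on, step $j$ is called \emph{regular} if
\[
\max_k(\G_{j-1})_{kk}\le2\quad\text{and}\quad\Pr\nolimits_{j-1}\{r_j^*\G_{j-1}r_j>2\}\le2\eta.
\]
At all other steps we put $\De_j=0$. Inequality \eqref{main} becomes
\begin{equation}\label{main2}
(\Z+\B)^*(\Z+\B)\succeq\sum_j\De_j-1-L^{-2}\M_T.
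\end{equation}

\begin{lem}\label{regular}
Suppose that \eqref{exp} holds. Then, with probability at least $1-e^{-c(\eta)N}-2Ne^{-\tau}/\eta$, we have $(\M_j)_{kk}\le2$ for all $j,k$, and at least $(1-3\eta)N$ steps are regular.
\end{lem}
\begin{proof}
The first claim is \eqref{max} for $v=e_k$. Given $\F_0$, the row $r_j$ is independent of $\G_{j-1}$. So \eqref{max} and Fubini's theorem show that the event $\{r_j^*\G_0r_j\le1,\ r_j^*\G_{j-1}r_j>2\}$ has probability at most $e^{-\tau}$. Its conditional probability given $\F_{j-1}$ exceeds $\eta$ with probability at most $e^{-\tau}/\eta$. Now sum over $j$ and use Lemma \ref{init}.
\end{proof}

Within a regular step we write $\G=\G_{j-1}$ and $r=r_j=x+(Z_1,\dots,Z_n)$, where $x$ is the corresponding row of $\B$. Expectations and probabilities are conditional on $\F_{j-1}$. For $w\in\mathbb R^n$ put
\[
f=\frac{(w^*r)^2}{1+r^*\G r},\qquad\phi=\E\min\{\tau f,1\},\qquad u_k=\tau t^2w_k^2.
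\]

\begin{lem}\label{anti}
There is an absolute constant $c_0\in(0,1)$ such that, at a regular step and for $t\le1$,
\[
\phi\ge c_0\min\Big\{1,\ \psi\sum_k\min\{u_k,1\}\Big\}.
\]
\end{lem}
\begin{proof}
We use the classical decomposition into two-point laws. Let $F^{-1}$ be the quantile function of $Z$, and let $U_k$ be independent and uniform on $(0,\frac12)$. Define $m_k,z_k$ by $m_k-z_k=F^{-1}(U_k)\le0$ and $m_k+z_k=F^{-1}(1-U_k)\ge0$. We may write $Z_k=m_k+\sigma_kz_k$ with independent random signs $\sigma_k$. Then $|m_k|\le z_k$ and $|Z_k|\le2z_k$. Put
\[
\ell=\E_\sigma r^*\G r=(x+m)^*\G(x+m)+\sum_kz_k^2G_{kk}.
\]

For vectors $v_k$, the sum $\Xi=v_0+\sum\sigma_kv_k$ satisfies $\E\|\Xi\|^4\le3(\E\|\Xi\|^2)^2$. By the Paley--Zygmund inequality, $\|\Xi\|^2\ge\frac12\E\|\Xi\|^2$ with probability at least $\frac1{12}$. For $\Xi=\G^{1/2}r$ this gives $\Pr\{\ell>4\}\le24\eta\le\frac12$. For $\Xi=w^*r$, together with $\Pr_\sigma\{r^*\G r>24\ell\}\le\frac1{24}$, it gives
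\begin{equation}\label{PZ}
\phi\ge c\E\min\Big\{1,\ \sum_k\frac{\tau w_k^2z_k^2}{1+\ell}\Big\}.
\end{equation}

Let $\ell_k$ be $\ell$ with $m_k$ and $z_k$ replaced by zero. It is independent of $z_k$. Since $|m_k|\le z_k$ and $G_{kk}\le2$, we have $\ell_k\le2\ell$ and $\ell\le2\ell_k+6z_k^2$. So the event $\{\ell_k\le8\}$ has probability at least $\frac12$, and on this event
\[
\frac{\tau w_k^2z_k^2}{1+\ell}\ge\frac{g_k}{23},\qquad g_k=\min\{u_k,1\}\min\{z_k^2/t^2,1\}.
\]
Put $W=\sum_kg_k\I\{\ell_k\le8\}$ and $g=\sum_k\E g_k\ge\frac14\psi\sum_k\min\{u_k,1\}$. The $g_k$ are independent and lie in $[0,1]$. Hence $g/2\le\E W\le g$ and $\E W^2\le g+g^2$. By \eqref{CS}, $\E\min\{W,1\}\ge\min\{g,1\}/12$, and \eqref{PZ} completes the proof.
\end{proof}

We record how \eqref{exp} will be checked. Let $v^*\G v\le2$ and $w=\G v$. At a regular step, $w_k^2\le4$ and $\|w\|^2\le2L$. If $\De_j\succeq0$ and $\|\G^{1/2}\De_j\G^{1/2}\|\le\frac14$, then Lemma \ref{step} with $\eps=\frac12$ gives
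\begin{equation}\label{incr2}
v^*(\HH_j-\G)v\le-f/2+2w^*\De_jw.
\end{equation}
Since $e^{-s/2}\le1-\min\{s,1\}/4$ for $s\ge0$, we also have
\begin{equation}\label{laplace}
\E e^{-\tau f/2}\le1-\phi/4.
\end{equation}

\subsection{Proof of Theorem \ref{general}}

Take $\eta=1/48$ and $\Theta=112/c_0$. By Lemma \ref{reduce}, it suffices to treat the tall matrices of the previous subsection, with an absolute constant $\delta\le1/(160\Theta)$. Multiplying the matrix and $t$ by the same number does not change $\psi$, so we may assume $t^2N\psi=\Theta$. Then $t\le1$, and our aim is to show that $s_n(\Z+\B)\ge1$. Put
\[
\tau=\frac1{4t^2}=\frac{N\psi}{4\Theta},\qquad L=\frac1\psi,\qquad\De_j=\frac{c_0t^2\psi}8=\frac{14}N\quad\text{at regular steps}.
\]

At a regular step, $\|\G^{1/2}\De_j\G^{1/2}\|\le c_0t^2/8\le\frac14$. Moreover, $u_k\le1$ and $\psi\sum_ku_k\le\frac12$. By Lemma \ref{anti},
\[
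2\tau w^*\De_jw=\frac{c_0}4\psi\sum_ku_k\le\frac\phi4.
\]
So \eqref{incr2} and \eqref{laplace} imply \eqref{exp}. On the event of Lemma \ref{regular}, $\sum_j\De_j\succeq7$.

To bound $\M_T$, split the $n$ coordinates into at most $1+10n/\tau$ groups of size at most $\tau/5$. The unit sphere of each group has a $\frac14$-net with at most $9^{\tau/5}$ points. By \eqref{max}, outside an event of probability $N9^{\tau/5}e^{-\tau}$, each of the corresponding diagonal blocks of $\M_T$ has norm at most $4$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Therefore
\[
L^{-2}\|\M_T\|\le\psi^2(4+40n/\tau)\le4+160\Theta\delta\le5.
\]
By \eqref{main2}, $s_n(\Z+\B)\ge1$. The exceptional probability is at most
\[
e^{-cN}+96Ne^{-\tau}+Ne^{-\tau/2},
\]
which is bounded by $e^{-c'N\psi}$ when $N\psi\ge C\log N$. \qed

\subsection{Proof of Theorem \ref{sharp}}

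If $N\psi\ge C_1\log N$ for a large $C_1=C_1(y)$, the first assertion follows from Theorem \ref{general}. Assume the contrary, and put $q=\Pr\{|Z|\ge t\}\le\psi$. Fix $\eta\le1/48$ so small that
\[
(1-\eta)^2(1+\eps)>1+\frac\eps2,\qquad(1-8\eta)\Big(1+\frac\eps2\Big)-\eta\log\frac1\eta\ge1+\frac\eps3.
\]
Put $\theta=c_0/480$ and $\Theta=3/(\theta\eta)$. By Lemma \ref{reduce}, it suffices to treat tall matrices with
\[
(1+\eps/2)\log N\le Nq\le N\psi\le2C_1\log N,\qquad4C_1\Theta\delta\le\eta.
\]
Rescale so that $t^2=\Theta/\log N$. We shall show that $s_n(\Z+\B)\ge1$ with probability $1-O(N^{-\eps/3})$.

Take $\tau=3\log N$ and $L=N^{2/3}$. At a regular step put $\mathcal H=\{k:|Z_k|\ge t\}$, $r^{(k)}=r-Z_ke_k$, and
\[
\gamma_{jk}=\I\{k\in\mathcal H,\ |\mathcal H|\le t^{-2},\ r^{(k)*}\G r^{(k)}\le5\},\qquad\De_j=\theta t^2\diag(\gamma_{jk}).
\]
At other steps let $\gamma_{jk}=0$. The trace of $\G^{1/2}\De_j\G^{1/2}$ is at most $2\theta$, so \eqref{incr2} applies.

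\smallskip\noindent\emph{Verification of \eqref{exp}.}
Put $U=\{k:u_k>1\}$ and $\Sigma=q\sum_k\min\{u_k,1\}$. We have $u_k\le12\Theta$ and $\psi\sum_ku_k\le6\Theta L\psi=o(1)$. Hence
\[
q|U|\le\Sigma=o(1),\qquad\phi\ge c_0\Sigma,
\]
the last inequality by Lemma \ref{anti}. Let $V=4\theta\sum_{k\in U}u_k\gamma_{jk}$. By \eqref{incr2} and the Cauchy--Schwarz inequality, the square of the expectation in \eqref{exp} is at most
\begin{multline}\label{split}
\E\exp\Big\{4\theta\sum_{k\in\mathcal H\setminus U}u_k\Big\}\cdot\E e^{V-\tau f}\\
\le e^{8\theta\Sigma}\Big(\E e^{-\tau f/2}+\E e^V\I\{\tau f<2V\}\Big).
\end{multline}

We claim that the last expectation is $o(\phi)$. Since $V\le48\theta\Theta|\mathcal H\cap U|$, the event $|\mathcal H\cap U|\ge2$ contributes $O(q^2|U|^2)=O(\Sigma^2)$. Outside this event, $\tau f<2V$ forces $\mathcal H\cap U=\{k\}$ for some $k$, with $\gamma_{jk}=1$ and $f<8\theta t^2w_k^2\le t^2w_k^2/60$. If we had $|w^*r^{(k)}|\le t|w_k|/2$, then
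\[
f\ge\frac{w_k^2Z_k^2/4}{11+4Z_k^2}\ge\frac{t^2w_k^2}{60},
\]
a contradiction. So the event
\[
\mathcal E_k=\{|w^*r^{(k)}|>t|w_k|/2,\ r^{(k)*}\G r^{(k)}\le5\}
\]
occurs. It is independent of $Z_k$. On $\mathcal E_k\cap\{|Z_k|\le t/4\}$ we have $\tau f\ge u_k/192\ge1/192$, while $\Pr\{|Z_k|>t/4\}\le16\psi\le\frac12$. Therefore $\Pr(\mathcal E_k)\le384\phi$, and this case contributes $O(q|U|\phi)=O(\Sigma\phi)$. The claim is proved.

By \eqref{laplace}, the right side of \eqref{split} is now at most $\exp\{8\theta\Sigma-\phi/5\}\le1$, which is \eqref{exp}.

\smallskip\noindent\emph{Growth of the barrier.}
If $r^*\G r\le2$ and $|Z_k|<t$, then $r^{(k)*}\G r^{(k)}\le4+4t^2\le5$. So at a regular step the last condition in $\gamma_{jk}$ fails with probability at most $2\eta+q\le3\eta$. By Markov's inequality, $\Pr\{|\mathcal H\setminus\{k\}|>t^{-2}-1\}\le2t^2nq\le\eta$. Both events are independent of $Z_k$, whence $\E_{j-1}\gamma_{jk}\ge(1-4\eta)q$.

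For each $k$, the process
\[
\exp\Big\{\sum_{i\le j}\big(\gamma_{ik}\log\eta+(1-\eta)\E_{i-1}\gamma_{ik}\big)\Big\}
\]
is a supermartingale. Thus the probability that at least $(1-3\eta)N$ steps are regular and $\sum_j\gamma_{jk}\le\eta\log N$ is at most
\[
\exp\{\eta\log(1/\eta)\log N-(1-8\eta)Nq\}\le N^{-1-\eps/3}.
\]
By Lemma \ref{regular} and a union bound, with probability $1-O(N^{-\eps/3})$ we have $\sum_j\De_j\succeq\theta\Theta\eta=3$ and $L^{-2}\tr\M_T\le2N^{-1/3}$. Now \eqref{main2} gives $s_n(\Z+\B)\ge1$, and the first assertion follows.

\smallskip\noindent\emph{The converse.}
Let $(N-n)p=(1-\eps)\log N$. Let $X_{11}$ be symmetric, with $|X_{11}|=R^{\vartheta}$ with probability $(\log N)^{-1/2}$ and $|X_{11}|=1$ otherwise. Here $\vartheta$ is uniform on $[1,1+1/N]$ and $R>1$ is a parameter. Call the nonzero entries of $\X$ of the first kind \emph{large}. They occur with probability $p_1=p/\sqrt{\log N}$, where $Np_1\to\infty$ and $Np_1=o(\log N)$.

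Set aside the last $\lfloor N/\log N\rfloor$ columns, and match the others greedily to distinct rows through large entries. Each attempt fails with probability at most $(1-p_1)^{N-n}=o(1)$. So, with probability tending to one, $l=n-o(N)$ columns are matched.

Expand all $l\times l$ minors of the matched columns. Each nonzero term is a signed power of $R$. A term consisting of $l$ large entries has exponent at least $l$, and these exponents are almost surely distinct. Every other term has exponent at most $(l-1)(1+1/N)<l$. Hence, as $R\to\infty$, a single minor dominates all the others. Let $J$ be its set of rows. By Cramer's rule, the span of the matched columns converges to $\mathbb R^J$.

Given $J$, each column set aside has no large entry and vanishes outside $J$ with probability $(1-p_1)^l(1-p)^{N-l}=N^{-1+\eps+o(1)}$. With probability tending to one such a column exists. It does not depend on $R$, so its distance to the span of the matched columns tends to zero as $R\to\infty$. This distance is an upper bound for $s_n$. Choosing $R=R_N$ large enough completes the proof. \qed

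\begin{thebibliography}{99}
\bibitem{ADK} J. Alt, R. Ducatez, A. Knowles, \emph{Extremal eigenvalues of critical Erd\H os--R\'enyi graphs}, Ann. Probab. 49 (2021).
\bibitem{BS} Z. D. Bai, J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.
\bibitem{BY} Z. D. Bai, Y. Q. Yin, \emph{Limit of the smallest eigenvalue of a large dimensional sample covariance matrix}, Ann. Probab. 21 (1993).
\bibitem{BLX} Z. Bao, J. Lee, X. Xu, \emph{Phase transition for the bottom singular vector of rectangular random matrices}, preprint, 2024.
\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{BvH} T. Brailovskaya, R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024).
\bibitem{CT} D. Chafa\"\i, K. Tikhomirov, \emph{On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence}, arXiv:1509.02231.
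\bibitem{DWWZ} I. Dumitriu, H.-X. Wang, Z. Wang, Y. Zhu, \emph{Singular values of sparse random rectangular matrices: emergence of outliers at criticality}, arXiv:2508.01456.
\bibitem{DZ} I. Dumitriu, Y. Zhu, \emph{Extreme singular values of inhomogeneous sparse random rectangular matrices}, arXiv:2209.12271.
\bibitem{GT} F. G\"otze, A. Tikhomirov, \emph{On the largest and the smallest singular value of sparse rectangular random matrices}, arXiv:2207.03155.
\bibitem{Han} Y. Han, \emph{The smallest singular value for rectangular random matrices with L\'evy entries}, arXiv:2412.06246.
\bibitem{LW} N. Littlestone, M. Warmuth, \emph{Relating data compression and learnability}, manuscript, 1986.
\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Smallest singular value of a random rectangular matrix}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{SS} D. Spielman, N. Srivastava, \emph{An elementary proof of the restricted invertibility theorem}, Israel J. Math. 190 (2012); arXiv:0911.1114.
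\bibitem{SV} N. Srivastava, R. Vershynin, \emph{Covariance estimation for distributions with $2+\varepsilon$ moments}, arXiv:1106.2775.
\bibitem{T15} K. Tikhomirov, \emph{The limit of the smallest singular value of random matrices with i.i.d.\ entries}, arXiv:1410.6263.
\bibitem{T16} K. Tikhomirov, \emph{The smallest singular value of random rectangular matrices with no moment assumptions on entries}, arXiv:1409.7975.
\bibitem{TY} K. Tikhomirov, P. Youssef, \emph{Outliers in spectrum of sparse Wigner matrices}, Random Structures Algorithms 58 (2021).
\bibitem{Tr} J. A. Tropp, \emph{Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix}, arXiv:2501.16578.
\end{thebibliography}

\end{document}
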